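\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\A}{\Rightarrow}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\thc}{\vdash_{\mathrm{c}}}

\begin{document}

\title{A direct proof of strong normalization for inductive types
in the Calculus of Algebraic Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a self-contained proof of Blanqui's strong normalization
theorem for the Calculus of Constructions with rewrite rules and
abstract recursors. All inductive types receive the same kind of
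interpretation, which makes the completeness hypothesis on recursors
unnecessary. Defined predicates denote partial functions, whose
construction needs no termination argument. The remaining hypothesis
on recursors is semantic, and we show that the theorem fails for its
printed definition. We correct this definition and prove the theorem
for the corrected one.
\end{abstract}


\section{Introduction}

The Calculus of Algebraic Constructions (CAC) adds to the Calculus of
Constructions symbols, for objects or for predicates, that compute by
rewriting. Blanqui gave syntactic conditions for its strong
normalization in \cite{mscs}. These exclude some recursors of the
Calculus of Inductive Constructions (CIC), and recursors on
non-strictly positive types. The main theorem of \cite{fi} lets them
in: a confluent CAC with well-typed rules is strongly normalizing if
its recursors are \emph{admissible}, and if its strong recursors and
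non-recursor symbols meet the conditions of
\cite[Definition~29]{mscs}.

Admissibility has two parts, both stated in a model made of
reducibility candidates. \emph{Head-computability} asks that
contracting a recursor on computable data give a computable result.
\emph{Completeness} asks that the accessible arguments of a computable
constructor term be computable.

The only proof we know is that of \cite{fi} and of its conference
version \cite{tlca}. It runs two interpretations of inductive types
side by side and stratifies typing judgments along the precedence. It
takes from \cite{mscs} the lemmas on substitution, conversion,
soundness, and first-order and higher-order rewriting. Our proof uses
no reducibility lemma of these papers. It rests on three
simplifications.

\begin{itemize}
\item An inductive type denotes the \emph{intersection} of its
introduction-based and elimination-based interpretations. Weak
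recursors and accessible arguments are then computable by definition,
and completeness need not be assumed. One short lemma
(Lemma~\ref{lem-step}) yields the candidate property, the
computability of constructors and the case of first-order data types.
\item A defined predicate denotes the least \emph{partial} function
satisfying its rules. Its totality comes out of the induction that
proves termination. This replaces the separate constructions of
\cite{mscs} for primitive, positive and recursive definitions.
\item Soundness is proved once, rule by rule, for both typing and the
computability closure. No stratification of judgments is needed.
\end{itemize}

Two examples show that the printed definition of admissibility has to
be corrected. Both use a type $C:\star$ with one constructor $c:C$,
which makes completeness trivial, and one recursor $g>c$. Both systems
are orthogonal, hence confluent.

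The first is $g:C\A(X:\star)X$ with the rule $g\,c\to g\,c$. In
\cite{fi}, head-computability of $g$ is demanded only if the terms
typed with symbols below $g$ are computable. Here $c$ is not, so $g$ is
admissible, and it loops.

The second shows that deleting this proviso is not enough. Take
$F:\star\A\star$ with $F<C$ and the rule $FA\to A$, and put
\[
\begin{array}{c}
F_1=[A:\star]FA,\qquad F_2=[A:\star]A,\qquad Q=[Z:\star\A\star]C,\\[1mm]
T=(P:(\star\A\star)\A\star)\,PF_1\A PF_2,\\[1mm]
g:C\A T\A(X:\star)X,\qquad g\,c\,e\to g\,(e\,Q\,c)\,e.
\end{array}
\]
In the model of \cite{fi}, an abstraction denotes a function on all
pairs $(u,S)$ of a term and a candidate. If $u$ has no normal form,
then $\I{F_1}(u,S)$ is the set $\SN$ of strongly normalizing terms,
whereas $\I{F_2}(u,S)=S$. So $\I{F_1}\neq\I{F_2}$, and $P$ may denote a
function sending $\I{F_1}$ to $\SN$ and $\I{F_2}$ to $\I{C}$. Thus
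$e\,Q\,c\in\I{C}$ for every $e\in\I{T}$. Since $\I{C}$ consists of the
terms on which $g$ gives computable results, $g$ is head-computable.
Yet $F_1\to F_2$, so the identity $e_0=[P:\ldots][x:PF_1]x$ has type
$T$, and $g\,c\,e_0\to^+g\,c\,e_0$.

The literal statement is therefore false. What we prove,
Theorem~\ref{thm-main}, has the same conclusion, with
head-computability read in a model where bound variables range over
well-typed computable arguments. Remark~\ref{rem-compare} compares the
hypotheses. Section~\ref{sec-can} checks that the canonical recursors
of \cite{fi} satisfy the corrected one.

Most of our tools are known. Candidates are due to Tait and Girard
\cite{girard}, and our interpretation of terms adapts those of Geuvers
\cite{geuvers} and Blanqui \cite{mscs}. Inductive types are fixpoints
in \cite{mendler,werner}, and Matthes \cite{matthes} distinguishes the
two styles that we intersect. Partial interpretations appear in
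\cite{streicher,altenkirch}, typed reducibility in \cite{cg}, and the
use of one infinite environment in \cite{luo}. The treatment of
first-order rules follows \cite{rusinowitch,jo}. The computability
closure and its ordinal ranks come from \cite{bjo,mscs}.


\section{The Calculus of Algebraic Constructions}
\label{sec-cac}

This section states every syntactic hypothesis, including those that
\cite{fi} takes from \cite{mscs}, in the form in which we use it.

Terms are given by $t::=s\mid x\mid f\mid[x:t]t\mid tt\mid(x:t)t$,
where $s\in\{\star,\Box\}$. Variables and symbols carry a sort $s_x$,
$s_f$. There are countably many symbols, totally quasi-ordered by a
well-founded \emph{precedence} $\le$ with equivalence $\simeq$. A symbol
$f$ has a closed typable type $\tau_f=(\vec x:\vec T)U$, where $U$ is
not a product and all symbols are $<f$. Its \emph{arity} is $|\vec x|$,
and $\Gamma_f$ stands for $\vec x:\vec T$.

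In a rule $f\vec l\to r$, the $l_i$ are built from variables and
applications of symbols, and $|\vec l|$ is at most the arity of $f$.
The free variables of $r$ occur in $\vec l$ and its symbols are
$\le f$. A symbol is \emph{defined} if it heads a rule and
\emph{constant} otherwise. We write $\to$ for the union of $\beta$ and
rewriting, and $\equiv$ for convertibility. As in \cite{fi}, $\to$ is
assumed confluent throughout. We write $t\rhd u$ if $u$ is a strict
subterm of $t$. The relation ${\to}\cup{\rhd}$ is well-founded on $\SN$.
The typing rules are the following, with $x$ fresh for $\Gamma$.
\[
\begin{array}{c}
\text{(ax)}\ \vdash\star:\Box\qquad
\text{(symb)}\ \dfrac{\vdash\tau_f:s_f}{\vdash f:\tau_f}\qquad
\text{(var)}\ \dfrac{\Gamma\vdash T:s_x}{\Gamma,x:T\vdash x:T}\\[4mm]
\text{(weak)}\ \dfrac{\Gamma\vdash t:T\quad\Gamma\vdash U:s_x}
{\Gamma,x:U\vdash t:T}\qquad
\text{(prod)}\ \dfrac{\Gamma\vdash U:s\quad\Gamma,x:U\vdash V:s'}
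{\Gamma\vdash(x:U)V:s'}\\[4mm]
\text{(abs)}\ \dfrac{\Gamma,x:U\vdash v:V\quad\Gamma\vdash(x:U)V:s}
{\Gamma\vdash[x:U]v:(x:U)V}\\[4mm]
\text{(app)}\ \dfrac{\Gamma\vdash t:(x:U)V\quad\Gamma\vdash u:U}
{\Gamma\vdash tu:V\{x\mapsto u\}}\qquad
\text{(conv)}\ \dfrac{\Gamma\vdash t:T\quad\Gamma\vdash T':s\quad T\equiv T'}
{\Gamma\vdash t:T'}
\end{array}
\]

We use the elementary properties that CAC shares with pure type systems
\cite{barendregt,mscs}: weakening, substitution, inversion, typability
of the types other than $\Box$, and uniqueness of types up to $\equiv$.
A typable term is exactly one of a \emph{kind} $(\vec x:\vec T)\star$,
a \emph{predicate} (its type is a kind) and an \emph{object} (its type
has type $\star$). A \emph{type} is a predicate of kind $\star$.

\begin{definition}[Well-typed rules]
\label{def-wt}
For a rule $f\vec l\to r$, write $\tau_f=(\vec x:\vec T)U$ with
$|\vec x|=|\vec l|$, and let $\gamma=\{\vec x\mapsto\vec l\}$. The rule
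comes with an environment $\Gamma$ and a substitution $\rho$ such that
$\Gamma\vdash r:U\gamma\rho$. Whenever $f\vec l\sigma$ is typable in
$\Delta$, $\sigma$ must be a well-typed substitution from $\Gamma$ to
$\Delta$, and $\sigma\equiv\rho\sigma$.
\end{definition}

\begin{lemma}
\label{lem-sr}
Reduction preserves typing.
\end{lemma}

\begin{proof}
The usual induction leaves the steps at the root. By confluence,
convertible products have convertible components, which is what the
usual argument for $\beta$ needs. If $\Delta\vdash f\vec l\sigma:T$,
then $T\equiv U\gamma\sigma\equiv U\gamma\rho\sigma$ by inversion, and
$\Delta\vdash r\sigma:U\gamma\rho\sigma$ by substitution.
\end{proof}

\begin{definition}[Constructors and recursors]
Each constant predicate symbol $C:(\vec z:\vec V)\star$ has a possibly
empty set $\Rec(C)$ of \emph{recursors}, and a set $\Mon(C)$ of
positions of predicate arguments.

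A \emph{constructor} of $C$ is a symbol $c:(\vec x:\vec T)C\vec v$,
which has to be constant if $\Rec(C)\neq\emptyset$. It has a set
$\Acc(c)$ of \emph{accessible} argument positions. A \emph{constructor
term} is a constructor applied to exactly as many terms as its arity.

A recursor of $C$ is not a constructor. Its type is
$(\vec z:\vec V)(z:C\vec z)W$, and each of its rules has a constructor
term of $C$ in the position of $z$. It is \emph{weak} if it is an
object and \emph{strong} if it is a predicate.
\end{definition}

The root of a term is positive. The sign is reversed in the domain of a
product. It is kept in the codomain of a product, the body of an
abstraction, the left part of an application, and the $i$-th argument
of $C$ for $i\in\Mon(C)$. Other positions have no sign.

\begin{definition}[Positivity conditions]
\label{def-pos}
Let $A$ be the type $T_j$ of an accessible argument of a constructor of
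$C$, or the part $W$ of the type of a recursor of $C$.
\begin{itemize}
\item The predicate symbols of $A$ are $\le C$. Those $\simeq C$ are
constant and occur only positively.
\item Each free predicate variable $X$ of $A$ is an argument of $C$:
$X=v_{\iota_X}$, respectively $X=z_{\iota_X}$. If $\iota_X\in\Mon(C)$,
then $X$ occurs only positively in $A$.
\end{itemize}
\end{definition}

Nothing is asked of inaccessible arguments, and weak recursors may use
them.

\begin{definition}[Predicate-level rules]
\label{def-pred}
In a rule $F\vec l\to r$ defining a predicate, each free predicate
variable $X$ of $r$ is an argument $l_{\kappa_X}$. Such a rule has no
critical pair with any rule. In looking for overlaps inside $l_i$, we
count repeated variables of $l_i$ as distinct.
\end{definition}

Hence at most one rule applies at the head of a term $F\vec t$.
Moreover, no reduct of $l_i\sigma$ has a redex at a non-variable
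position of $l_i$. So the normal forms of $\vec l\sigma$, if they
exist, are $\vec l\sigma'$ with $\sigma'\equiv\sigma$.

\begin{definition}[First-order symbols]
\label{def-fo}
Some constant predicate symbols are \emph{first-order data types}. For
such a $C$, the accessible arguments of its constructors have types
$D\vec w$, with $D\le C$ a first-order data type. If $C$ has recursors,
then its arguments are objects and all arguments of its constructors
are accessible.

Some defined symbols are \emph{first-order}. Each is a predicate
symbol, or has an output type $C\vec v$ with $C$ a first-order data
type. Both sides of their rules are built from variables and fully
applied symbols that are constant or first-order. These rules form a
terminating first-order system, and no variable occurs more often on
the right than on the left.
\end{definition}

The defined symbols that are neither first-order nor weak recursors are
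\emph{higher-order}. Consider a rule of such a symbol $f$, with the
notation of Definition~\ref{def-wt}. For a constructor
$c:(\vec x':\vec T')C\vec v$, $\delta=\{\vec x'\mapsto\vec u\}$ and
$j\in\Acc(c)$, put
\[
(c\vec u:C\vec v\delta\rho)\ \succ\ (u_j:T'_j\delta\rho).
\]
The argument $j$ is \emph{recursive} if $T'_j=(\vec y:\vec W)D\vec e$
with $D\simeq C$ and no predicate symbol $\simeq C$ in $\vec W$.

Equivalent higher-order symbols share a \emph{status}, which is a list
of multisets of argument positions. A multiset may be \emph{marked} by
a constant predicate symbol $C$, provided that the arguments it lists
have declared types $D\vec v$ with $D\simeq C$. To decide
$\vec l>\vec u$, one compares the successive multisets
lexicographically, each by the multiset extension of the following
relation.
\begin{itemize}
\item If it is unmarked, $l_p>u$ when $l_p\rhd u$.
\item If it is marked, $l_p>x\vec w$ when
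$(l_p:T_p\gamma\rho)\succ^+(x:x\Gamma)$ through recursive arguments.
Here $x\Gamma$ is the type of the variable $x$ in $\Gamma$.
\end{itemize}

\begin{definition}[General Schema]
\label{def-gs}
Every rule of a higher-order symbol $f$ satisfies three conditions.
\begin{enumerate}
\item[(S1)] $\Gamma\vdash f\vec l\rho:U\gamma\rho$. For each variable
$x$ of $\Gamma$, we have $x\rho=x$ and
$(l_i:T_i\gamma\rho)\succ^*(x:x\Gamma)$ for some $i$.
\item[(S2)] Let $N$ be the set of those $i$ such that $x_i$ is a
predicate variable free in $\vec T,U$, or $i$ is some $\kappa_X$. The
$l_i\rho$ with $i\in N$ are distinct variables.
\item[(S3)] $\Gamma\thc r:U\gamma\rho$. The \emph{computability closure}
$\thc$ has the rules of $\vdash$, started from $\Gamma$ instead of the
empty environment, with (symb) restricted to symbols $<f$ and new
variables fresh for $\vec l$. It has two more rules:
\[
\text{(lhs)}\ \frac{\Gamma\thc x\Gamma:s_x}{\Gamma\thc x:x\Gamma}
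\qquad
\text{(call)}\ \frac{\Gamma\thc\tau_g:s_g\quad
\Gamma,\Delta\thc u_j:U_j\delta\ \text{ for all }j}
{\Gamma,\Delta\thc g\vec u:V\delta}
\]
In (call), $g\simeq f$ has type $(\vec y:\vec U)V$ and is fully applied,
$\delta=\{\vec y\mapsto\vec u\}$, and $\Delta$ is empty if $\vec u$ is.
If $g$ is higher-order, $\vec l>\vec u$ is required.
\end{enumerate}
\end{definition}

From now on, all the conditions of this section are assumed.


\section{Reducibility}

Fix an infinite environment $\Omega$ that declares a variable of every
type or kind well-formed in it. One obtains it by enumeration. We write
$t::T$ if $t$ has in $\Omega$ a type convertible to $T$.

\begin{definition}[Candidates and values]
A term is \emph{neutral} unless it is an abstraction, a constructor
term, or a symbol with fewer arguments than its arity. A
\emph{candidate} is a set of terms that (R1) is included in $\SN$, (R2)
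is closed under reduction, and (R3) contains each neutral term whose
one-step reducts it contains.

The set $\V_T$ of \emph{values} is $\{\bullet\}$ if $T$ is a type, and
the set of candidates if $T=\star$. For a kind $(x:U)K$, it is the set
of partial functions into $\V_K$, on pairs $(u,S)$ of a term and a value
in $\V_U$, that do not distinguish convertible terms.
\end{definition}

Candidates contain all variables and form a complete lattice. The join
of a family is the closure of its union under (R3), so it adds only
neutral terms. If $t$ is neutral, then $tu$ is neutral and is not a
redex. The set $\V_T$ is unchanged by well-typed substitutions and by
conversion between typable terms.

We write $(u,S)\equiv(u',S)$ when $u\equiv u'$, and we let
$\bullet(b)=\bullet$ for every pair $b$. A value is \emph{total} if it
is defined on all lists of arguments. Let $\top$ be $\bullet$ at a
type, and the total value with constant result $\SN$ at a kind. Let
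$S\cdot b$ be $S(b)$ if this is defined, and $\top$ otherwise.

A \emph{valuation} $\xi$ of $\Gamma$ gives each variable $x$ a pair
$\xi(x)$, made of a term $x\xi$ and a value in $\V_{x\Gamma}$. It acts on
terms as a substitution, and $\xi_x^b$ is its extension by $x\mapsto b$.
Suppose that predicate symbols $F$ are given values $I_F\in\V_{\tau_F}$.
We allow $I_F$ itself to be undefined, and then read it as $\top$.

\begin{definition}[Interpretation]
An object or a predicate denotes a value, and a kind denotes a set of
pairs. A candidate $R$ is identified with $R\times\{\bullet\}$. Put
\[
\ps{t}_\xi=(t\xi,\I{t}_\xi),\qquad
E_\xi(U)=\{(u,S)\in\I{U}_\xi\mid u::U\xi\}.
\]
Objects denote $\bullet$. For the other typable terms:
\begin{itemize}
\item $\I{\star}_\xi=\SN\times\V_\star$, $\I{F}_\xi=I_F$, and
$\I{x}_\xi$ is the value in $\xi(x)$;
\item $\I{tu}_\xi=\I{t}_\xi\cdot\ps{u}_\xi$;
\item $\I{[x:U]v}_\xi$ is the function $b\mapsto\I{v}_{\xi_x^b}$, defined
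on the pairs convertible to a member of $E_\xi(U)$;
\item $\I{(x:U)V}_\xi$ is the set of $(t,S)\in\SN\times\V_{(x:U)V}$ such
that, for all $b=(u,S')\in E_\xi(U)$, $S(b)$ is defined and
$(tu,S(b))\in\I{V}_{\xi_x^b}$.
\end{itemize}
Finally, $\I{\Box}_\xi$ contains every pair whose term is in $\SN$.

Objects, sorts and variables are \emph{proper} at $\xi$. So is $F$ if
$I_F$ is defined. A predicate $tu$ is proper if $t$ and $u$ are and
$\I{t}_\xi$ is defined at $\ps{u}_\xi$. A product $(x:U)V$ or a
predicate $[x:U]V$ is proper if $U$ is, and $V$ is proper at $\xi_x^b$
for all $b\in E_\xi(U)$.
\end{definition}

Thus a term is proper when its evaluation never falls back on $\top$.

\begin{lemma}
\label{lem-basic}
\begin{enumerate}
\item The interpretation and properness of $t$ depend only on the
values of its symbols, and on $\xi$ at its free variables up to
$\equiv$.
\item A predicate of kind $K$ denotes a member of $\V_K$. A kind $K$
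denotes the product of a candidate with a subset of $\V_K$ that
contains the total values.
\item Let $\delta$ be a well-typed substitution and
$\xi'(x)=\ps{x\delta}_\xi$. Then $\I{t\delta}_\xi=\I{t}_{\xi'}$. If $t$
is proper at $\xi'$ and $x\delta$ is proper at $\xi$ for each $x$ free
in $t$, then $t\delta$ is proper at $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the term, with (1) and (2) together. Every case is read
off the definition, except that of a product in (2). There, each
$\I{V}_{\xi_x^b}$ is a cartesian product, so the conditions on $t$ and
on $S$ are independent. Total values satisfy the latter. The terms
satisfying the former clearly have (R1) and (R2). For (R3), let $t$ be
neutral with all its one-step reducts among these terms. Then
$t\in\SN$. The term $tu$ is neutral and reduces only inside $t$ or $u$.
Reducing $u$ keeps $b$ in $E_\xi(U)$ and does not change
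$\I{V}_{\xi_x^b}$. So $tu$ lies in the required candidate, by induction
on $u$ and (R3).
\end{proof}

For a term $t$, we write $t\in\I{T}_\xi$ if $t$ belongs to the candidate
factor. For a list $\Delta$ of declarations, $\xi\models\Delta$ means
that $\xi(x)\in E_\xi(x\Delta)$ for all $x$ in $\Delta$. This is
preserved by reducing the terms of $\xi$. If $U\xi$ is well-formed in
$\Omega$, then $E_\xi(U)$ contains a \emph{generic} pair $(y,\top)$,
where $y$ is a variable.

Let $F\vec l\to r$ be a predicate-level rule. In interpreting $F$, we
disregard the rules with no typable instance. If the terms of $\vec a$
are $\vec l\sigma$, let $\xi_{\vec a}$ give each free variable $x$ of $r$
the term $x\sigma$, and each predicate variable $X$ the value of
$a_{\kappa_X}$. Section~\ref{sec-int} constructs $I$ with the following
property, which we assume in the rest of this section.
\begin{itemize}
\item[(U)] If $I_F(\vec a)$ is defined, then $r$ is proper at
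$\xi_{\vec a}$ and $I_F(\vec a)=\I{r}_{\xi_{\vec a}}$.
\end{itemize}

\begin{lemma}[Conversion]
\label{lem-conv}
Convertible typable terms that are both proper at $\xi$ have the same
interpretation at $\xi$.
\end{lemma}

\begin{proof}
By confluence, it is enough to show that if $t$ is proper and $t\to t'$,
then $t'$ is proper and $\I{t'}_\xi=\I{t}_\xi$. We use induction on $t$.
An object reduces to an object. A step below the root follows from the
induction hypothesis, since values and the relation $::$ respect
$\equiv$.

If $t=([x:U]v)w$ is contracted, then $\ps{w}_\xi$ is convertible to a
member of $E_\xi(U)$. So $v$ is proper at $\xi_x^{\ps{w}_\xi}$, where it
denotes $\I{t}_\xi$, and Lemma~\ref{lem-basic}(3) applies.

If $t=F\vec l\sigma\to r\sigma$, apply (U) to
$\vec a=\ps{\vec l\sigma}_\xi$. For $x$ free in $r$, the term $x\sigma$
is an object or an argument of $F$. So it is proper,
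$\xi_{\vec a}(x)=\ps{x\sigma}_\xi$, and Lemma~\ref{lem-basic}(3) applies
again.
\end{proof}

\begin{definition}[Validity]
Let $\xi_0$ be a valuation of $\Gamma$ whose terms form a well-typed
substitution into $\Omega$. A judgment $\Gamma,\Delta\vdash t:T$ is
\emph{valid over $\xi_0$} if, for every extension $\xi\models\Delta$ of
$\xi_0$, both $t$ and $T$ are proper and $\ps{t}_\xi\in\I{T}_\xi$. When
$\Gamma$ is empty, we just say \emph{valid}. A symbol $f$ is
\emph{computable} if $\vdash f:\tau_f$ is valid as soon as $\tau_f$ is
proper.
\end{definition}

\begin{lemma}[Soundness]
\label{lem-sound}
Every typing rule preserves validity over $\xi_0$, provided that the
symbol introduced by (symb) is computable.
\end{lemma}

\begin{proof}
The cases (ax), (symb), (var) and (weak) hold by definition, and (conv)
is Lemma~\ref{lem-conv}. For the others, note that $\xi$ is a well-typed
substitution into $\Omega$.

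For (app), we have $\ps{u}_\xi\in E_\xi(U)$. The clauses for products and
Lemma~\ref{lem-basic}(3) give the result.

For (prod), the premises give properness. They also give $U\xi\in\SN$
and, at a generic pair, $V\xi\in\SN$. Lemma~\ref{lem-basic}(2) does the
rest.

For (abs), the premises give in the same way that the abstraction is
proper and that $t=([x:U]v)\xi\in\SN$. Let $b=(u,S)\in E_\xi(U)$. Then
$\ps{v}_{\xi_x^b}\in\I{V}_{\xi_x^b}$, which settles the value. If
$t\to^*t'$ and $u\to^*u'$, then $t'u'$ is neutral and its contractum is a
reduct of $v\xi_x^b$. So $t'u'\in\I{V}_{\xi_x^b}$ by induction on
$(t',u')$, (R2) and (R3).
\end{proof}


\section{Predicate symbols}
\label{sec-int}

We define $I$ by induction on the precedence. In each class, the
constant symbols come first.

Let $S\le S'$ mean that $S\cdot\vec b\subseteq S'\cdot\vec b$ for all
full lists of arguments $\vec b$. Let $\mathcal L$ be the set of families
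$J$ of total values $J_C$, for the constant predicate symbols $C$ of the
class, such that $J_C$ is increasing in the arguments of $\Mon(C)$. It
is a complete lattice with pointwise joins. A superscript $J$ indicates
that $J$ interprets the class.

\begin{definition}[Interpretation of constant predicate symbols]
\label{def-phi}
Let $f:(\vec z:\vec V)(z:C\vec z)(\vec y:\vec U)V$ be a recursor of $C$,
with $V$ not a product. Let $\xi$ send $\vec z$ to $\vec a$ and $z$ to
$(t,\bullet)$, with $\xi\models^J\vec y:\vec U$. Let $\vec t\in\SN$ be
convertible to the terms of $\vec a$. We call $f\,\vec t\,t\,(\vec y\xi)$
a \emph{test} of $t$ at $\vec a$, with \emph{target} $\I{V}^J_\xi$.

The set $\varphi(J)_C(\vec a)$ consists of the $t\in\SN$ such that:
\begin{enumerate}
\item[(a)] if $t\to^*c\vec u$, a constructor term with
$c:(\vec x:\vec T)C\vec v$, and $j\in\Acc(c)$, then
$u_j\in\I{T_j}^J_\eta$, where $\eta$ has the terms $\vec u$ and gives
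each free predicate variable $X$ of $T_j$ the value of $a_{\iota_X}$;
\item[(b)] every test of $t$ at $\vec a$ belongs to its target.
\end{enumerate}
\end{definition}

A \emph{head-reduct} of $f\vec t$ is obtained by applying a rule of $f$
to a prefix of it.

\begin{lemma}[One step]
\label{lem-step}
Let $R=\varphi(J)_C(\vec a)$ contain all one-step reducts of $t$. If $t$
is a constructor term of $C$, assume also that its own accessible
arguments are as in (a), and that the head-reducts of its tests belong
to their targets. Then $t\in R$.
\end{lemma}

\begin{proof}
Clearly $t\in\SN$ and (a) holds. For (b), we use induction on the
arguments $\vec t,\vec y\xi\in\SN$ of the test. A test is neutral, so it
suffices that its one-step reducts belong to its target. A step in
$\vec t$ or $\vec y\xi$ gives a smaller test with the same target. A step
in $t$ gives a test of a member of $R$ with the same target. A
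head-reduct exists only if $t$ is a constructor term of $C$, and this
case is assumed.
\end{proof}

\begin{lemma}
\label{lem-mon}
$\varphi$ is a monotone map from $\mathcal L$ to itself.
\end{lemma}

\begin{proof}
The set $\varphi(J)_C(\vec a)$ depends on $\vec a$ only up to $\equiv$.
It has (R1) by definition, (R2) because targets do, and (R3) by
Lemma~\ref{lem-step}.

Now increase $J$ and some values of a valuation, keeping its terms. If
the symbols and variables that change occur only positively in $A$, then
$\I{A}$ increases. If they occur only negatively, it decreases. (Kinds
are compared by inclusion.) This follows by induction on $A$. A product
is decreasing in its domain and increasing in its codomain. An
abstraction keeps its domain, since its annotation has no sign. An
argument keeps its value, unless it is an argument in $\Mon(D)$ of a
constant symbol $D$, whose value is increasing in it.

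By Definition~\ref{def-pos}, increasing $J$, or an $a_i$ with
$i\in\Mon(C)$, therefore enlarges the sets in (a), leaves fewer tests in
(b), and enlarges their targets.
\end{proof}

We take for $I$ the least fixpoint of $\varphi$. It is the limit of the
sequence with $I^0$ the least element, $I^{\alpha+1}=\varphi(I^\alpha)$,
and joins at limit ordinals. The \emph{rank} of $t$ in
$\I{C\vec v}_\eta$ is the least $\alpha$ such that
$t\in I^\alpha_C(\ps{\vec v}_\eta)$. Reduction does not increase it.

\begin{lemma}[Accessibility]
\label{lem-acc}
Let $c:(\vec x:\vec T)C\vec v$ be a constructor, $j\in\Acc(c)$, and $\eta$
a valuation of $\Gamma_c$ such that $c\vec x\eta\in\I{C\vec v}_\eta$.
\begin{enumerate}
\item $x_j\eta\in\I{T_j}_\eta$.
\item If $T_j=(\vec y:\vec W)D\vec e$ is recursive and
$\eta'\models\vec y:\vec W$ extends $\eta$, then the rank of
$(x_j\vec y)\eta'$ in $\I{D\vec e}_{\eta'}$ is less than that of
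$c\vec x\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $v_{\iota_X}=X$, (1) is clause (a). The term $c\vec x\eta$ is not
neutral, so its rank is a successor $\alpha+1$, and (a) gives
$x_j\eta\in\I{T_j}^{I^\alpha}_\eta$. The class of $C$ does not occur in
$\vec W$, and occurs only positively in $D\vec e$. Hence
$(x_j\vec y)\eta'\in\I{D\vec e}^{I^\alpha}_{\eta'}\subseteq
I^\alpha_D(\ps{\vec e}_{\eta'})$.
\end{proof}

We turn to the defined predicate symbols of the class. An \emph{entry}
is an expression $F\vec a$, taken up to $\equiv$, whose terms have normal
forms $\vec l\sigma$ for some rule $F\vec l\to r$. We represent it by
these normal forms. A \emph{table} is a partial map $\Theta$ from entries
to values of the appropriate kind.

A table determines a curried value $I_F$ as follows. It is undefined on
an argument without normal form. As soon as the arguments read so far
form an entry, it returns $\Theta$ of this entry, if that is defined. If
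all arguments are read without forming an entry, it returns $\SN$.

\begin{definition}[Interpretation of defined predicate symbols]
\label{def-table}
Given $\Theta$, let $\Theta'(F\vec a)=\I{r}^\Theta_{\xi_{\vec a}}$ if $r$
is proper at $\xi_{\vec a}$ under $\Theta$, and let it be undefined
otherwise. We interpret the symbols by the least table such that
$\Theta'=\Theta$.
\end{definition}

This table exists. By Definitions~\ref{def-fo} and~\ref{def-gs}, the
defined symbols of the class occur in $r$ only fully applied. By
induction on terms, a term of this kind that is proper under $\Theta$
stays proper, with the same interpretation, under every extension of
$\Theta$. So $\Theta\mapsto\Theta'$ is monotone for inclusion, and its
transfinite iteration from the empty table reaches a least fixpoint.
Property (U) follows from the observation after
Definition~\ref{def-pred} and Lemma~\ref{lem-basic}(1).


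\section{Head-computable recursors}

\begin{definition}[Head-computability]
\label{def-head}
The recursors of $C$ are \emph{head-computable} if, for every
constructor $c:(\vec x:\vec T)C\vec v$ and every $\eta\models\Gamma_c$,
the head-reducts of the tests of $c\vec x\eta$ at $\ps{\vec v}_\eta$
belong to their targets. In checking this, one may assume that the
symbols $<c$ are computable (only those $\le C$ if $C$ is a first-order
data type).
\end{definition}

We assume in this section that all recursors are head-computable, and we
show that every symbol is computable.

Let $\tau_f=(\vec x:\vec T)U$ be proper, with $U$ not a product. Say that
$f$ is \emph{good at} $\eta\models\Gamma_f$ if $f\vec x$ is proper at
$\eta$ and $f\vec x\eta\in\I{U}_\eta$. Then $f$ is computable if and only
if it is good at every such $\eta$. To see this, unfold the product
clause. It also asks that partial applications be in $\SN$ and have a
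defined value, which follows by completing their arguments with generic
pairs.

\begin{lemma}
\label{lem-const}
Assume that the symbols $<f$ are computable.
\begin{enumerate}
\item If $\eta\models\Gamma_f$ and the one-step reducts of $f\vec x\eta$
are in $\I{U}_\eta$, then so is $f\vec x\eta$.
\item If $f$ is constant or is a weak recursor, it is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is not a constructor, (1) is (R3). Otherwise it is
Lemma~\ref{lem-step}, whose two assumptions are given by
$\eta\models\Gamma_f$ and by head-computability.

For a constant symbol, (2) follows from (1) by induction on
$\vec x\eta$, its value being total. For a weak recursor, $f\vec x\eta$
is a test of $z\eta\in I_C(\eta(\vec z))$ with target $\I{U}_\eta$.
\end{proof}

\begin{lemma}
\label{lem-data}
Let $C$ be a first-order data type such that the symbols $\le C$ are
computable. If $\vec t$ are the terms of $\vec a$, $t\in\SN$ and
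$t::C\vec t$, then $t\in I_C(\vec a)$.
\end{lemma}

\begin{proof}
We use induction on $t$ along ${\to}\cup{\rhd}$, for all such $C$ at
once. The one-step reducts of $t$ are in $I_C(\vec a)$. By
Lemma~\ref{lem-step}, we may assume that $t=c\vec u$ with
$c:(\vec x:\vec T)C\vec v$. By inversion and the induction hypothesis,
each accessible $u_j$ is in $\I{T_j}_\eta$ for every $\eta$ with terms
$\vec u$. If $C$ has recursors, all the $u_j$ are accessible objects, so
$\eta\models\Gamma_c$. Moreover $\ps{\vec v}_\eta\equiv\vec a$, by
uniqueness of types and confluence. So head-computability applies.
\end{proof}

\begin{lemma}
\label{lem-fo}
A first-order symbol $f$ is computable if the symbols $<f$ are.
\end{lemma}

\begin{proof}
We first show that $g\vec t\in\SN$ for every fully applied first-order
$g$ and all $\vec t\in\SN$. In a term, consider the largest top part
made of fully applied constant or first-order symbols. The
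\emph{aliens} are the subterms just below it. The \emph{cap} is the
result of replacing every alien by one and the same variable.

A step in an alien replaces it by aliens that are subterms of its
reduct. A step in the top part uses a first-order rule. It rewrites the
cap, and adds nothing to the multiset of aliens, since the rule
duplicates no variable. The aliens of $g\vec t$ are in $\SN$. So the
pair of the multiset of aliens, under $({\to}\cup{\rhd})^+$, and the cap
decreases in a well-founded lexicographic order at each step.

If $f$ is an object, Lemma~\ref{lem-data} concludes. For predicates, it
remains to see that $I_F(\vec a)$ is defined whenever $F$ is first-order
and the terms $\vec t$ of $\vec a$ are in $\SN$. We use induction on
$F\vec t$ along ${\to}\cup{\rhd}$. Only an entry needs attention, and
then $F\vec t\to^+r\sigma$. In every full application $G\vec u$ of a
predicate symbol in $r$, either $G$ is constant, or the induction
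hypothesis applies to $G\vec u\sigma$. So $r$ is proper and the entry is
in the table.
\end{proof}

\begin{lemma}
\label{lem-ho}
The higher-order symbols of a class are computable if its other symbols
and all smaller symbols are.
\end{lemma}

\begin{proof}
Consider the pairs $(f,\eta)$ where $f$ is a higher-order symbol of the
class, $\tau_f$ is proper and $\eta\models\Gamma_f$. In an unmarked
multiset, the \emph{size} of argument $p$ is the term $x_p\eta$, ordered
by $({\to}\cup{\rhd})^+$. In a marked one, it is the rank of $x_p\eta$ in
$\I{T_p}_\eta$. The status combines the sizes into a well-founded
measure, which reduction of the arguments does not increase. We show
that $f$ is good at $\eta$ by induction on this measure, and then on the
terms of $\eta$ along $\to$.

Steps 1 to 3 concern a rule $f\vec l\to r$ such that the terms of $\eta$
begin with $\vec l\sigma$. They use the notation of
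Definition~\ref{def-wt}.

\emph{Step 1: a valuation of $\Gamma$.} The term $f\vec l\sigma$ is
typable in $\Omega$. So $\sigma$ is well-typed and
$\sigma\equiv\rho\sigma$. Let $\xi$ give each $x$ in $\Gamma$ the term
$x\sigma$. By (S2), we can give $l_i\rho$ the value of $\eta(x_i)$ for
each $i\in N$. The other values are $\top$. For each $x_i$ free in
$\vec T,U$, the term $l_i\rho$ is an object or a variable, and
$\ps{l_i\rho}_\xi\equiv\eta(x_i)$. By Lemma~\ref{lem-basic}, the terms
$T_i\gamma\rho$ and $U\gamma\rho$ are proper at $\xi$, where they denote
$\I{T_i}_\eta$ and $\I{U}_\eta$.

\emph{Step 2: if $x\Gamma$ is proper at $\xi$, then
$\xi(x)\in\I{x\Gamma}_\xi$.} The property $p\sigma\in\I{A}_\xi$ holds for
$(p:A)=(l_i:T_i\gamma\rho)$. It is preserved by a step $\succ$ from
$c\vec u$: apply Lemma~\ref{lem-acc}(1) to the pairs
$(u_k\sigma,\I{u_k\rho}_\xi)\equiv\ps{u_k\rho}_\xi$, and use
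Lemma~\ref{lem-basic}. So $x\sigma\in\I{x\Gamma}_\xi$ by (S1). This
suffices if the value of $x$ is $\top$. Otherwise $x=l_i\rho$ with
$i\in N$. Then $x\Gamma\equiv T_i\gamma\rho$ by (S1), and
$\I{x\Gamma}_\xi=\I{T_i}_\eta$ by Lemma~\ref{lem-conv}.

\emph{Step 3: every judgment of $\thc$ is valid over $\xi$.} We use
induction on derivations. Lemma~\ref{lem-sound} and Step 2 leave the
rule (call). Let $\xi'\models\Delta$ extend $\xi$. By the premises,
$\tau_g$ and $\vec u$ are proper, and the pairs $\ps{\vec u}_{\xi'}$ form
a valuation $\eta'\models\Gamma_g$. By Lemma~\ref{lem-basic}(3), it
suffices that $g$ be good at $\eta'$. This is assumed if $g$ is not
higher-order. Otherwise it follows from the main induction, once we know
that $l_p=u_q$ gives equal sizes and $l_p>u_q$ a smaller size. For an
unmarked multiset, this is clear.

For a marked one, observe that two convertible proper types $D\vec e$ and
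$D'\vec e\,'$ assign the same ranks. Indeed, $D=D'$ and
$\ps{\vec e}_{\xi'}\equiv\ps{\vec e\,'}_{\xi'}$, by confluence and
Lemma~\ref{lem-conv}. With uniqueness of types, this settles the case
$l_p=u_q$.

Now let $l_p>u_q=x\vec w$, with $x\Gamma=(\vec y:\vec W)D\vec e$ and
$\theta=\{\vec y\mapsto\vec w\}$. The derivation typing $x\vec w$ contains
one typing $x\Gamma$. For each $k$, it also contains one that gives $w_k$
a type convertible to $W_k\theta$. Their conclusions are valid. By
induction on $k$ and Lemma~\ref{lem-conv}, $W_k\theta$ is proper and
$\ps{w_k}_{\xi'}\in E_{\xi'}(W_k\theta)$. So $D\vec e\theta$ is proper too.
Apply Lemma~\ref{lem-acc}(2) along the chain from $l_p$ to $x$, with the
pairs of Step 2. It shows that the rank of $u_q\xi'$ in
$\I{D\vec e\theta}_{\xi'}$ is less than that of $l_p\sigma$. By the
observation, this rank is the size of argument $q$ in $\eta'$.

\emph{Step 4: conclusion.} By (S3) and Steps 1 and 3, for every rule that
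applies, $r$ is proper at $\xi$ and $\ps{r}_\xi\in\I{U}_\eta$. Let $t$ be
$f$ applied to all the terms of $\eta$. Applying $\ps{r}_\xi$ to the
remaining arguments shows that the head-reducts of $t$ lie in the
interpretation of the output type. So do its other one-step reducts, by
induction. So does $t$, by Lemma~\ref{lem-const}(1).

If $f$ is a predicate, $I_f$ must also be defined on the arguments. If
one of them is reducible, this follows by induction, since values
respect $\equiv$. If they are normal and no rule applies, the result is
$\SN$. If a rule applies to a prefix $\vec a$, then $\xi_{\vec a}$ agrees
with $\xi$ on $r$, because $N$ contains each $\kappa_X$. So
$I_f(\vec a)=\I{r}_\xi$ by Definition~\ref{def-table}. This value is
defined on the remaining arguments, since $\ps{r}_\xi\in\I{U}_\eta$.
\end{proof}

\begin{theorem}[Strong normalization]
\label{thm-main}
Consider a confluent CAC with well-typed rules that satisfies
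Definitions~\ref{def-pos} to~\ref{def-gs}. If its recursors are
head-computable, then the union of $\beta$ and rewriting preserves typing
and is strongly normalizing on typable terms.
\end{theorem}

\begin{proof}
Preservation of typing is Lemma~\ref{lem-sr}. By induction on the
precedence and Lemmas~\ref{lem-const}, \ref{lem-fo} and~\ref{lem-ho},
every symbol is computable. By Lemma~\ref{lem-sound}, every derivable
judgment $\Gamma\vdash t:T$ is valid. Generic pairs form a valuation
$\xi\models\Gamma$. Then $t\xi\in\SN$, and so $t\in\SN$.
\end{proof}

\begin{remark}[Comparison with \cite{fi}]
\label{rem-compare}
Confluence, the conditions on predicate-level rules and the
non-duplication of first-order rules are standing assumptions of
\cite{fi}. We have fixed two readings. Safeness (S2) is taken after
applying $\rho$, and includes the positions $\kappa_X$. The convention on
overlaps in Definition~\ref{def-pred} matters only for a
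predicate-level rule that repeats a variable below a defined symbol in
one of its arguments. As in \cite{fi}, weak recursors need neither
safeness nor the General Schema. The later extension of \cite{fi} to
inductive-recursive types is not treated here.

Definition~\ref{def-head} is the condition of \cite{fi}, with its
proviso moved from the recursor to the constructor (or to $C$), and read
in our model. Letting the indices $\vec t$ of a test vary costs nothing,
since the abstract recursors of \cite{fi} ignore these arguments. Our
model differs in four respects.
\begin{itemize}
\item Abstractions denote partial functions. This is what makes
Lemma~\ref{lem-conv} true and excludes the second example of the
introduction.
\item Binders range over well-typed terms. This is used in Step 1, since
$\sigma\equiv\rho\sigma$ is known only for typable redexes, and in
Lemma~\ref{lem-data}.
\item No partial application is neutral.
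\item Clause (a) is imposed on types with recursors too.
\end{itemize}

The last change is optional. Clause (a) is exploited only through
Lemma~\ref{lem-acc}, and only on typable terms. For types with
recursors, one may delete it and assume that lemma instead, and the
proof goes through unchanged. Part (1) of the lemma then plays the role
of the completeness hypothesis of \cite{fi}. Part (2) is needed only for
the classes that mark a status.
\end{remark}


\section{Application to canonical recursors}
\label{sec-can}

Let $C:(\vec q:\vec Q)(\vec z:\vec V)\star$ have strictly positive
constructors $c_i:(\vec q:\vec Q)(\vec x:\vec T)C\vec q\vec v$. Suppose
that their types can be typed using only symbols $\le C$, as when
inductive types are declared one after the other. The canonical weak
recursor of \cite{fi} has the type
\[
(\vec q:\vec Q)(\vec z:\vec V)(z:C\vec q\vec z)
(P:(\vec z:\vec V)C\vec q\vec z\A\star)(\vec y:\vec U)P\vec zz,
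\]
where $U_i=(\vec x:\vec T)(\vec x':\vec T')P\vec v(c_i\vec q\vec x)$.
Taking the parameters from the constructor, its rules are
\[
rec~\vec q\,'\vec z\,(c_i\vec q\vec x)\,P\vec y\ \to\ y_i\,\vec x\,\vec t\,'.
\]
If $T_j=(\vec p:\vec W)C\vec q\vec w$, then
$T'_j=(\vec p:\vec W)P\vec w(x_j\vec p)$ and
$t'_j=[\vec p:\vec W]\,rec~\vec q\vec w(x_j\vec p)P\vec y$. Otherwise
$T'_j=T_j$ and $t'_j=x_j$.

\begin{lemma}
This recursor is head-computable.
\end{lemma}

\begin{proof}
A valuation $\eta\models\Gamma_{c_i}$ and a test together give a
valuation $\xi$ that satisfies the declarations of
$\vec q,\vec x,P,\vec y$. The target is
$\I{P\vec v(c_i\vec q\vec x)}_\xi$, and $y_i\xi\in\I{U_i}_\xi$. So it
suffices to show that $t'_j\xi\in\I{T'_j}_\xi$ for each recursive $j$.

Let $\xi'\models\vec p:\vec W$ extend $\xi$. The symbols $\le C$ are
assumed computable, so $\vec W\xi'$ and $\vec w\xi'$ are in $\SN$ by
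Lemma~\ref{lem-sound}. The body of $t'_j$ under $\xi'$ is therefore a
test of $(x_j\vec p)\xi'\in\I{C\vec q\vec w}_{\xi'}$. Hence it belongs to
its target $\I{P\vec w(x_j\vec p)}_{\xi'}$. We conclude as in the case
(abs) of Lemma~\ref{lem-sound}.
\end{proof}


\section{Conclusion}

Once an inductive type is described both by the arguments of its
constructors and by the tests of its recursors, head-computability is
the only semantic hypothesis left. Once predicates may be partial, one
induction proves that higher-order definitions both terminate and have
a meaning. Together, these two choices give a direct proof of the main
theorem of \cite{fi}, with the correction that its statement requires.


\end{document}
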